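# Stable static and cyclic universes with gauge and Higgs fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed cosmologies of the $SU(2)$ Yang-Mills (YM) theory with a Higgs doublet, minimally coupled to Einstein gravity without a cosmological constant. This Einstein-Yang-Mills-Higgs (EYMH) system has a one-parameter family of Einstein static universes. We compute the energy of their perturbations, with gravitational backreaction, and find that it is positive for every inhomogeneous or anisotropic mode along the whole family. The static universe is linearly stable if and only if the Higgs to $W$ mass ratio exceeds a critical value, which lies between $9.52$ and $9.64$. A static solution requires one relation between the couplings. When this relation is relaxed, exactly periodic nonsingular universes of small amplitude appear. We prove that, for a set of couplings of positive measure, they are linearly stable against all harmonics on the three-sphere.

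## I. Introduction

Whether the universe can remain bounded in size and nonsingular for all time is one of the oldest questions in relativistic cosmology. If space is closed, the null energy condition permits this, and the issue becomes stability. An Einstein static universe filled with a perfect fluid resists inhomogeneous perturbations when the sound speed is large enough, but its radius is then unstable [1]. The radius can be stabilized by a negative cosmological constant together with matter of sufficiently negative pressure, as in the "simple harmonic universe" [2,3].

Such models face two difficulties. The first is the source, which has to be a solid and is described phenomenologically. When it has several components the dipole perturbation grows, and in [3] this mode is removed by passing to a quotient of $S^3$. The second is parametric resonance, since an oscillating background drives infinitely many modes. In [3] resonances are avoided by discarding a small set of parameters, using estimates for a single Hill equation. The coupled shear and isocurvature modes are not worked out there.

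Gauge fields provide a source with a fundamental Lagrangian. The $SU(2)$ field admits a Friedmann-Robertson-Walker (FRW) configuration [4], whose perturbations in pure YM theory were analyzed in [5]. On $S^3$ it can be coupled to a Higgs doublet without spoiling the symmetry [6]. Gal'tsov and Davydov [7] found static solutions of this system which, for a heavy Higgs field, are stable within the FRW ansatz. They also presented numerical evidence for cyclic evolution. Static, spatially compact EYMH solutions had earlier been constructed numerically [8,9]. For some of them Forgács and Reuillon [9] found numerical evidence of stability against a sector of the spherically symmetric perturbations.

Here we remove all symmetry restrictions on the perturbations. Sections II and III give the exact range of linear stability of the static universes of [7]. Section IV constructs eternally cycling universes and proves their linear stability for a set of couplings of positive measure. The matter obeys the dominant energy condition, and no mode is projected out. We know of no earlier static or cyclic universe in general relativity, with such matter and a fundamental Lagrangian, for which stability in every harmonic has been established.

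## II. Einstein-Yang-Mills-Higgs cosmology

We start from the action

$$
S=\int\Big[\frac{R}{16\pi G}-\frac{1}{4e^2}F^a_{\mu\nu}F^{a\mu\nu}-\frac12(D_\mu\Phi)^\dagger D^\mu\Phi-\frac\lambda4(\Phi^\dagger\Phi-v^2)^2\Big]\sqrt{-g}\,d^4x ,\tag{1}
$$

with $D=d+A^a\tau_a/2i$. The particle masses are $M_W=ev/2$ and $M_H=\sqrt{2\lambda}\,v$. In the unitary gauge $\Phi=h\Phi_0$, where $\Phi_0$ is a constant unit spinor, we put $\mu=e^2h^2/4$. The Lagrangian multiplied by $e^2$ is then

$$
\frac M2R-\frac14F^2-\frac\mu2A^2-\frac{(\partial\mu)^2}{2\mu}-V(\mu),\qquad V=\frac38\beta^2(\mu-M_W^2)^2,\tag{2}
$$

where

$$
M=\frac{e^2}{8\pi G},\qquad \beta=\frac{2}{\sqrt3}\frac{M_H}{M_W}.
$$

The classical theory depends on two dimensionless couplings, $\beta$ and $Gv^2$.

Let $\theta^a$ be the left-invariant orthonormal coframe on the unit sphere, $d\theta^a=-\epsilon_{abc}\theta^b\wedge\theta^c$. The ansatz [6,7]

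$$
ds^2=-dt^2+a^2(t)\,d\Omega_3^2,\qquad A^a=(1+f(t))\,\theta^a,\qquad \mu=\mu(t)
$$

gives the reduced Lagrangian

$$
\begin{aligned}
L&=-3Ma\dot a^2+\frac32a\dot f^2+\frac{a^3\dot\mu^2}{2\mu}-W,\\
W&=-3Ma+\frac{3(f^2-1)^2}{2a}+\frac32a\mu(1+f)^2+a^3V .
\end{aligned}\tag{3}
$$

The Friedmann constraint says that the energy of (3) vanishes. Our interaction term agrees with [6]. It is twice as large in [7], so the numerical threshold quoted there is not directly comparable with ours.

### A. Static universe

A static solution is a critical point of $W$ with $W=0$. We consider those with $\mu>0$ and $f\ne-1$, use the radius as the unit of length, and write

$$
u=1+f,\qquad \kappa=1-f,\qquad B_0=f^2-1=-u\kappa .
$$

The equations $W_f=W_\mu=W_a=W=0$ give

$$
\mu=2f\kappa,\qquad V'=-\tfrac32u^2,\qquad V=\tfrac32B_0^2,\qquad M=u^2\kappa .\tag{4}
$$

Hence $0<f<1$. For the potential (2) it follows that

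$$
\beta=\frac{1+f}{1-f},\qquad M_W^2=2\kappa,\qquad 4\pi Gv^2=\Big(1+\frac1\beta\Big)^2,\qquad m^2\equiv\mu V''=\frac{3fu^2}{2\kappa}.\tag{5}
$$

This is the second family of fixed points of [7]. It exists on a curve in the plane of couplings. From now on $f,u,\kappa,\mu$ denote these constants.

The frame $\theta^a$ converts color indices into spatial ones. Perturbations then become tensors on $S^3$, and the linearized equations are $SO(4)$ invariant. They split into finite-dimensional sectors, one for each of the following harmonics [10]:

- scalars, with $-\Delta Y=kY$, $k=l(l+2)$, $l\ge0$;
- transverse vectors, with $\operatorname{curl}X=\nu X$, $\nu=\pm2,\pm3,\dots$;
- transverse traceless tensors, with $\operatorname{curl}\Theta=\nu\Theta$, $\nu=\pm3,\pm4,\dots$.

Harmonics are normalized to unity in $L^2$. We call a background *linearly stable* if, in every sector, every solution of the linearized equations is bounded for all time modulo gauge transformations.

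### B. Isotropic perturbations

Take $l=0$ and $x=(u\,\delta a,\delta f,\delta\mu)\propto e^{i\omega t}$. Expanding (3) gives $\mathsf A(z)x=0$, where $z=\omega^2$ and

$$
\mathsf A(z)=\begin{pmatrix}2\kappa(2\kappa+z)&2\mu&-u\\2\mu&2(2f-1)u-z&u\\-u&u&(m^2-z)/3\mu\end{pmatrix}.\tag{6}
$$

The upper left $2\times2$ minor equals $-2\kappa q(z)$, and $\det\mathsf A=P(z)/3f$, with

$$
P=(z-m^2)q+3fu^2\big[(2f-1)z-2u\big]=zq-m^2r,\tag{7}
$$

$$
q=z^2-4(f^2+f-1)z+4\kappa^2,\qquad r=z^2-2(5f-3)z+8\kappa .
$$

Since $P(0)<0$, there is an exponentially growing mode unless all three roots are positive. The elementary symmetric functions of the roots are

$$
e_1=m^2+4(f^2+f-1),\qquad e_2=4\kappa^2+2m^2(5f-3),\qquad e_3=8\kappa m^2=12fu^2 .
$$

Three positive roots require $e_1,e_2>0$ and $e_1e_2\ge9e_3$. For $f\le3/5$ this is impossible, because $e_1<m^2$ and $e_2\le4\kappa^2$.

Now let $f\ge3/5$, so that $m^2\ge5.76$. We have $q(4)=12\kappa(3+f)>0$, and (7) gives $P(4)<0$. Since $e_3<64$, exactly one root exceeds $4$. The other two are therefore positive precisely when $P$ has a zero in $(0,4)$.

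At such a zero the first form of (7) shows that $q<0$. For $F=P/(m^2z)$ we then find

$$
\partial_fF=10+\frac8z+q\,\partial_f(m^{-2})-\frac{4(2f+1)z+8\kappa}{m^2}>12-\frac{52}{5.76}>0,
$$

because $m^2$ increases with $f$. Thus at fixed $z\in(0,4)$ the function $F$ can cross zero only upwards as $f$ grows. Also $F\to4-z$ as $f\to1$. Consequently there is a single value $f_*\in(3/5,1)$ such that:

- for $3/5\le f<f_*$ there is no root in $(0,4)$;
- for $f=f_*$ there is a double root in $(0,4)$;
- for $f>f_*$ the roots are simple, with $0<z_1<z_2<4<z_3$.

At $f_*$ the matrix (6) has rank two, since $q\neq0$, so the double root produces linear growth. The isotropic sector is stable exactly for $f>f_*$.

The number $f_*$, a zero of the discriminant of $P$, is easily bracketed. For $f=5/6$ one has $r=(z-1)(z-4/3)$. A root in $(0,4)$ needs $q<0$, hence $r<0$, and so lies in $(1,4/3)$. On that interval $zq\le-25/27$ and $-m^2r\le m^2/36<0.71$, so there is no such root. For $f=0.835$ and $z=1.175$ one has $zq>-1.19$ and $-m^2r>1.54$, so $P>0$. Hence

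$$
5/6<f_*<0.835,\qquad 11<\beta_*<11.13,\qquad 9.52<(M_H/M_W)_*<9.64 .\tag{8}
$$

We shall need the sign of the energy of the two lower modes. Write $\mathsf A=\mathsf W-z\mathsf K$, where $\mathsf K$ is the kinetic matrix. At $z_1$ and $z_2$ we have $\operatorname{adj}\mathsf A=c\,xx^T$, and $cx_3^2=-2\kappa q>0$. Since $P'/3f=-c\,x^T\mathsf Kx$, the mode $z_1$ has negative energy and the mode $z_2$ has positive energy.

## III. Perturbations of the static universe

### A. Constraints and energy

For the remaining sectors we use the canonical energy method, with the kinetic part treated by maximal slicing as in [11]. After the normal component of $A_\mu$ is eliminated, the Hamiltonian of (2) is $\int[N(\mathcal T+\mathcal W)+N^i\mathcal H_i]$. Here $\mathcal H_i$ generates spatial diffeomorphisms, and

$$
\mathcal T=\frac1{\sqrt g}\Big[\frac2M\Big(\pi^{ij}\pi_{ij}-\frac12\pi^2\Big)+\frac12\mathcal E^2+\frac{(D_i\mathcal E^i)^2}{2\mu}+\frac\mu2\pi_\mu^2\Big],\tag{9}
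$$

$$
\mathcal W=\sqrt g\Big[-\frac M2\,{}^{(3)}\!R+\frac\mu2g^{ij}A^a_iA^a_j+\frac{g^{ij}\partial_i\mu\,\partial_j\mu}{2\mu}+V\Big]+\frac{g_{ij}B_{ai}B_{aj}}{2\sqrt g}.\tag{10}
$$

The fields $\mathcal E$ and $B$ are the electric and magnetic densities, and in these two formulas $\mu$ is the full field. On the static background the momenta vanish, $\mathcal W=0$ pointwise, and $\int\mathcal W$ is stationary.

Let $x$ and $y$ be the perturbations of the fields and the momenta. Let $\frac12K(y)$ and $\frac12Q(x)$ be the quadratic parts of $\int\mathcal T$ and $\int\mathcal W$. Let $Cx$ be the linearization of $\mathcal W$, and $\mathcal L\xi$ the Lie derivative of the background along $\xi$. The linearized equations read

$$
\dot x=Ky+\mathcal L\,\delta\vec N,\qquad \dot y=-Qx-C^*\delta N,\qquad Cx=0,\qquad \mathcal L^*y=0 .\tag{11}
$$

Gauge transformations shift $x$ by $\mathcal L\xi$ and $y$ by $C^*\xi^0$. Diffeomorphism invariance gives $Q\mathcal L=0$ and $C\mathcal L=0$. The Poisson bracket of two Hamiltonian constraints, with lapses $1$ and $\xi^0$, gives $KC^*\xi^0=-\mathcal L\nabla\xi^0$. Therefore $Q$ and $K$ are well defined on the mutually dual spaces

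$$
\mathcal X=\ker C/\operatorname{im}\mathcal L,\qquad \mathcal Y=\ker\mathcal L^*/\operatorname{im}C^*,
$$

and the gauge-invariant dynamics is $\dot x=Ky$, $\dot y=-Qx$.

The only negative term of (9) is $-\pi^2$, which is absent in the vector and tensor sectors. In a scalar sector, the trace of the gravitational component of $C^*\xi^0$ is $M\Delta\xi^0$, as can be read from (18) below. For $l\ge1$ we may thus choose a representative with $\pi=0$. So $K$ is positive definite on $\mathcal Y$ in every non-isotropic sector, and stability will follow if $Q$ is positive definite on $\mathcal X$.

Write $A^a=(u\delta_{ai}+\alpha_{ai})\theta^i$. The connection $A^a=\theta^a$ is the Levi-Civita connection $\nabla$ of the unit sphere. Hence, exactly,

$$
B=B_0\mathbb 1+b+\operatorname{cof}\alpha,\qquad b=\operatorname{curl}\alpha+f(\operatorname{tr}\alpha\,\mathbb 1-\alpha^T),\tag{12}
$$

where $(\operatorname{curl}\alpha)_{ai}=\epsilon_{ijk}\nabla_j\alpha_{ak}$ and $\operatorname{cof}$ is the cofactor matrix. At fixed metric and Higgs field, $Q$ reduces to

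$$
Q_{YM}=\int\Big[|b|^2+B_0\big((\operatorname{tr}\alpha)^2-\operatorname{tr}\alpha^2\big)+\mu|\alpha|^2\Big].\tag{13}
$$

We shall use the identities

$$
\mu-B_0=\kappa(1+3f),\qquad \mu+B_0=-\kappa^2,\qquad \mu+2B_0=-2\kappa .
$$

For a vector field $X$, define $G_{ai}=\nabla_iX_a$ and $J_{ai}=\epsilon_{aij}X_j$. On the unit sphere,

$$
\operatorname{curl}G=-J,\qquad \operatorname{curl}J=G^T-(\operatorname{div}X)\mathbb 1,\qquad \mathcal L_XA=u(G+J).\tag{14}
$$

### B. Tensor modes

Put $g=\exp(2\gamma\Theta)$ and $\alpha=p\Theta$, so that $\sqrt g=1$ and $b=(\nu-f)p\Theta$. The quadratic part of $\int\sqrt g\,{}^{(3)}\!R$ is $-(\nu^2-1)\gamma^2$. The magnetic term of (10) adds $4B_0(\nu-f)p\gamma+2B_0^2\gamma^2$ to $Q_{YM}$. The mass term adds $-4\mu up\gamma+2\mu u^2\gamma^2$. The sum is

$$
Q=\kappa(\nu^2+1+2f)(u\gamma)^2-4\kappa(\nu+f)\,u\gamma\,p+\big[(\nu-f)^2+\kappa(1+3f)\big]p^2 .\tag{15}
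$$

For $|\nu|\ge3$ we have $|\nu+f|/|\nu-f|\le(3+f)/(3-f)\le u$. Since $\kappa u^2\le2$,

$$
4\kappa(\nu+f)^2\le8(\nu-f)^2<(\nu^2+1+2f)(\nu-f)^2,
$$

and (15) is positive definite. The case $|\nu|=3$ contains the Bianchi IX perturbations.

### C. Vector modes

A diffeomorphism removes the metric perturbation, so $Q=Q_{YM}$. Let $S=G+\nu J/2$ be the symmetric part of $G$, and let $d=(\nu^2-4)/4$. Then $\|S\|^2=2d$ and $\|J\|^2=2$. For $\alpha=pS+wJ$, equations (12) and (14) give

$$
b=\big[(\tfrac\nu2-f)p+w\big]S+\big[dp+(\tfrac\nu2+f)w\big]J .
$$

The other terms of (13) contribute $2d\kappa(1+3f)p^2-2\kappa^2w^2$. Therefore

$$
Q=d(\nu^2-2f\nu+2\mu)p^2+4d\nu\,pw+(\nu+2)(\nu-2\kappa)w^2,\tag{16}
$$

with determinant

$$
\det Q=4\mu d\,(\nu+2)(\nu-\kappa).\tag{17}
$$

For $|\nu|\ge3$ both the determinant and the coefficient of $w^2$ are positive.

For $|\nu|=2$ the vector $X$ is Killing and $S=0$. If $\nu=2$, then $Q=8fw^2>0$. If $\nu=-2$, then $Q=0$, but (14) gives $\mathcal L_XA=2uJ$. This perturbation is pure gauge, and $\mathcal X=0$.

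### D. Scalar modes

Take $X=\nabla Y$ and $l\ge1$. Define $I=Y\mathbb 1$, $S=G+kI/3$ and, in this subsection, $d=k/3-1$. Then

$$
\|S\|^2=2kd,\qquad \|J\|^2=2k,\qquad \|I\|^2=3,
$$

$$
\operatorname{curl}S=dJ,\qquad \operatorname{curl}J=S+\tfrac23kI,\qquad \operatorname{curl}I=J .
$$

A diffeomorphism makes the metric conformal to the round one, $g=a^2g_0$ with $a=1+\sigma Y$. This fixes the spatial gauge for $l\ge2$. The density (10) becomes

$$
\mathcal W=-3Ma+2M\Delta a-\frac{M|\nabla a|^2}{a}+\frac{|B|^2}{2a}+\frac{a\mu|A|^2}{2}+\frac{a|\nabla\mu|^2}{2\mu}+a^3V .\tag{18}
$$

Put $\delta\mu=\rho Y$ and $\alpha=pS+wJ+\chi I$. Then

$$
b=(w-fp)S+(dp+fw+\chi)J+\big(\tfrac23kw+2f\chi\big)I,
$$

and (13) gives

$$
Q_{YM}=2kd\big[(\tfrac k3+\mu)p^2+2p\chi\big]+2k(k-2\kappa)w^2+12fk\,w\chi+\big[2k+6(2f-1)u\big]\chi^2 .\tag{19}
$$

By (4), the undifferentiated terms cancel in the linearization of (18). What remains is $-2Mk\sigma+2kB_0w=0$, so the Hamiltonian constraint is simply

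$$
w=-u\sigma .\tag{20}
$$

Expanding (18) to second order gives

$$
Q=Q_{YM}+(12B_0^2-2Mk)\sigma^2-4kB_0\sigma w+12\mu u\,\sigma\chi+6u\rho(\chi-u\sigma)+\frac{k+m^2}{\mu}\rho^2 .
$$

We substitute (20) and minimize over $p$. For $l\ge2$ the coefficient of $p^2$ is positive, and for $l=1$ the variable $p$ is absent. The result is

$$
\min_pQ=Q_2(w,\chi)+6u\rho\,(w+\chi)+\frac{k+m^2}{\mu}\rho^2,\tag{21}
$$

where

$$
Q_2=2(k-2\kappa)(k-3\kappa)w^2+12f(k-2\kappa)w\chi+\Big[6f(1+2f)+\frac{6\mu(k-3)}{k+3\mu}\Big]\chi^2 .
$$

For the dipole, $k=3$, one finds $Q_2=6f(1+2f)(w+\chi)^2$. The null direction $w=-\chi$, $\rho=0$ is the residual diffeomorphism $\mathcal L_XA=u(J-I)$, $\sigma=-1$. Modulo this direction, (21) is positive definite if

$$
(1+2f)(3+m^2)>3u^2\kappa .
$$

This holds because $u^2\kappa=u(1-f^2)<1+2f$.

For $k\ge8$ one finds

$$
\det Q_2=\frac{18\mu(k-3)(k-2\kappa)(k-2\kappa^2)}{k+3\mu},\qquad Q_2(1,-1)=\frac{2(k-3)\Gamma}{k+3\mu},
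$$

where $\Gamma=(k-2-f)(k+3\mu)+3\mu$. Since $\mu\le1/2$, we have $0<\Gamma<k^2$. Thus $Q_2$ is positive definite, and minimizing it at fixed $w+\chi$ gives

$$
Q_2\ge\frac{\det Q_2}{Q_2(1,-1)}(w+\chi)^2\ge9\mu\Big(1-\frac2k\Big)^2(w+\chi)^2 .
$$

The form (21) is then positive definite, because $(k-2)^2/k\ge9/2>u^2$.

The sectors are summarized below.

| Sector | Stable for |
|---|---|
| isotropic, $l=0$ | $f>f_*$ only |
| scalar, $l\ge1$ | all $0<f<1$ |
| vector | all $0<f<1$ |
| tensor | all $0<f<1$ |

We have proved our first result.

> **Static universes.** For every $\beta>1$, all inhomogeneous and anisotropic perturbations of the solution (4), (5) have positive energy modulo gauge. The solution is linearly stable if and only if $\beta>\beta_*$, with $\beta_*$ bracketed in (8).

Gravity is essential here. On a rigid sphere the constraint (20) is absent, and (19) with $k=3$, $w=f$, $\chi=-1$ gives $Q_{YM}=6f\kappa(1-2f)$. This is negative throughout the stable range. It is the gauged form of the collapse instability of a texture on $S^3$ [12], and the Hamiltonian constraint forbids it.

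## IV. Cyclic universes

The static solution needs the relation (5) between $Gv^2$ and $\beta$. It was suggested in [7] that this tuning be relaxed by rotating the phase of the Higgs field. However, a rotating phase carries $SU(2)$ charge, while $D_i\mathcal E^i=0$ for the isotropic ansatz, so the Gauss law excludes it. Instead we let the radius oscillate. Define the detuning $\zeta$ by

$$
4\pi Gv^2=(1+\zeta)(1+1/\beta)^2 .\tag{22}
$$

We keep $V$ as in (5), with $f$ now only labelling $\beta$, and put $M=u^2\kappa/(1+\zeta)$. Throughout this section $f$ ranges over a compact interval $\mathcal I\subset(f_*,1)$.

### A. Periodic solutions

The frequencies $\omega_i=\sqrt{z_i}$ are analytic on $(f_*,1)$. They have two useful properties.

**(i)** A nontrivial integer combination of $\omega_1,\omega_2,\omega_3$ has only isolated zeros. Indeed, (7) gives $(\omega_1,\omega_2,\omega_3)\to(0,2,\infty)$ as $f\to1$, so no such combination vanishes identically.

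**(ii)** If $Z(f)$ is real analytic on all of $(0,1)$, then $Z=z_j$ has only isolated solutions in $(f_*,1)$ for $j=1,2$. Otherwise $P(Z(f))$ would vanish on all of $(0,1)$, with $Z(f_*)\in(0,4)$. Then $P$ would have a root in $(0,4)$ slightly below $f_*$, contrary to Section II B.

Let $j=1$ for $\zeta>0$ and $j=2$ for $\zeta<0$. We remove from $\mathcal I$ small neighborhoods of the points where one of the following happens:

- $2\omega_i/\omega_j$ or $(\omega_i\pm\omega_{i'})/\omega_j$ is an integer, where $i,i'$ are the two other indices;
- $d\omega_j/df=0$;
- the eigenvector of (6) has $\delta a=0$, which by the first two rows requires $z_j=6f-2$.

By (i) and (ii) there are finitely many such points.

Since $P(0)\ne0$, the critical point of $W$ persists for small $\zeta$. Its energy is $E_0=3u^2\kappa\zeta+O(\zeta^2)$, so it violates the Friedmann constraint when $\zeta\neq0$.

We now use Lyapunov's center theorem [13]. It states that a normal mode of an analytic Hamiltonian system continues to a family of periodic orbits if no other frequency is an integer multiple of its own. The proof rescales the displacement by an amplitude $s$ and applies the implicit function theorem, so the family is smooth in $s$ and in the parameters, including at $s=0$.

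By Section II B, the amplitude can be normalized so that the energy is $E_0-s^2$ for $j=1$ and $E_0+s^2$ for $j=2$. Choosing $s^2=|E_0|$ satisfies the constraint.

We obtain exact periodic solutions of the EYMH equations on both sides of the curve (5), for an open set of couplings. The radius is non-constant and bounded above and away from zero, so these spacetimes are geodesically complete. The solutions are smooth in $f$ and $|\zeta|^{1/2}$. Their period $T$ in conformal time $\eta$ tends to $2\pi/\omega_j$ as $\zeta\to0$. In particular $|\partial_fT|$ is bounded away from zero for small $\zeta$.

### B. Low harmonics

In the isotropic sector, after imposing the constraint and factoring out time reparametrizations, there are four Floquet multipliers. They tend to $e^{\pm2\pi i\omega_i/\omega_j}$ with $i\ne j$, which are distinct. Simple eigenvalues of a symplectic matrix cannot leave the unit circle, so this sector is stable for small $\zeta$.

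Now fix a non-isotropic sector. The linearized constraints are degenerate exactly along the gauge parameters that leave the background invariant. At $\zeta=0$, Section III shows that these are only the Killing fields with $\nu=2$. They preserve every FRW background. The constraints therefore have constant rank for small $\zeta$, and the monodromy on the reduced phase space is continuous at $\zeta=0$.

At $\zeta=0$ the monodromy is the flow of a positive definite Hamiltonian. Its squared frequencies $\Omega_a^2$ are the eigenvalues of $K^{1/2}QK^{1/2}$. Krein's theorem [14] states that such a flow over time $T$, and every symplectic matrix close enough to it, has bounded powers provided that $(\Omega_a+\Omega_b)T\notin2\pi\mathbb Z$ for all $a,b$. In our case the condition is

$$
\Omega_a+\Omega_b\ne N\omega_j,\qquad N=1,2,\dots\tag{23}
$$

The matrix $K^{1/2}QK^{1/2}$ is symmetric, positive and analytic on the *whole* interval $0<f<1$. By Rellich's theorem [15], its eigenvalues can be labelled so that they are analytic there. Property (ii), applied to $Z=(\Omega_a+\Omega_b)^2/N^2$, shows that (23) fails at only finitely many points of $\mathcal I$.

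It follows that, for each fixed sector, the unstable values of $f$ lie in a set whose measure tends to zero with $\zeta$.

### C. High harmonics

We still need a summable bound for large $n$, where $n=l+1$ or $n=|\nu|$. As in [3], we exclude resonant parameters, but now for the full constrained system. All estimates below are uniform in $f$ and in small $\zeta$.

Leave the unitary gauge and let $\Psi=(\gamma_{\mu\nu},\alpha^a_\mu,\delta\Phi)$ be the perturbation of the metric, the YM field and the doublet. Impose the de Donder and background Lorenz conditions,

$$
\nabla^\mu\big(\gamma_{\mu\nu}-\tfrac12g_{\mu\nu}\gamma\big)=0,\qquad D^\mu\alpha_\mu=0,\tag{24}
$$

where in this equation the derivatives are four-dimensional. The linearized equations become a system of 26 wave equations with diagonal principal part. In a given sector, with $\tau=\eta/T$, they take the form

$$
\partial_\tau^2\Psi+n^2T^2\Psi+\mathsf R_1\partial_\tau\Psi+n\mathsf R_2\Psi=0 .\tag{25}
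$$

The matrices $\mathsf R_{1,2}$ have size at most 26 and period one in $\tau$. They and all their derivatives in $\tau$ and $f$ are bounded uniformly in $n$. This is because $\Delta=-n^2+O(n)$ and $\nabla=O(n)$ on the sector.

Let $\mathcal S$ be the space of complex solutions of (25). Let $\mathcal C\subset\mathcal S$ consist of those obeying (24), and let $\mathcal G\subset\mathcal C$ consist of the residual gauge modes. The monodromy $\mathsf M$ preserves $\mathcal C$ and $\mathcal G$. We must bound its powers on $\mathcal C/\mathcal G$.

**Separation of frequencies.** In the variables $Z_\pm=\Psi\pm\partial_\tau\Psi/(inT)$, equation (25) becomes

$$
\partial_\tau Z=(inT\sigma_3+\mathsf R)Z,\qquad \sigma_3=\operatorname{diag}(\mathbb 1,-\mathbb 1),\qquad \mathsf R=O(1).
$$

An off-diagonal term $n^{1-i}\mathsf O$ is pushed to the next order by the periodic substitution $Z\to(1+n^{-i}\mathsf S)Z$, with $\sqrt{-1}\,T[\sigma_3,\mathsf S]=-\mathsf O$. Put $D=26^2$. After $2D+1$ such steps, which together change the variables by $O(1/n)$,

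$$
\mathsf M=\operatorname{diag}\big(e^{inT}U_+,\,e^{-inT}U_-\big)+O(n^{-2D-1}).\tag{26}
$$

Here $U_\pm$, their inverses and all their $f$-derivatives are bounded uniformly in $n$.

Resonances between the two blocks are the zeros of

$$
\mathcal D(f)=\det\big(e^{2inT}U_+\otimes(U_-^{-1})^T-1\big)=\sum_{p=0}^{D}c_p(f)\,e^{2inpT}.
$$

The coefficients have bounded derivatives, and $|c_0|=1$. For $0\le k\le D$,

$$
(2in\,\partial_fT)^{-k}\,\partial_f^k\mathcal D=\sum_pp^kc_pe^{2inpT}+O(1/n).
$$

The Vandermonde matrix $(p^k)$ is invertible. Hence, for large $n$, at each $f$ some $k\le D$ satisfies $|\partial_f^k\mathcal D|\ge cn^k$. Also $|\partial_f^{k+1}\mathcal D|\le Cn^{k+1}$.

We can therefore cover the range of $f$ by $O(n)$ intervals, on each of which the real or imaginary part of one such derivative exceeds $cn^k/4$ in modulus. If $k=0$, then $\mathcal D$ is bounded away from zero on that interval. If $k\ge1$, we use the sublevel estimate [16]: when a real function obeys $|\phi^{(k)}|\ge A$ on an interval, the set $|\phi|\le\varepsilon$ has measure at most $C_k(\varepsilon/A)^{1/k}$. Summing over the intervals gives

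$$
\operatorname{meas}\{f:\ |\mathcal D(f)|<n^{-2D}\}\le Cn^{-2}.\tag{27}
$$

Take $f$ outside this set. By Cramer's rule, the map $X\mapsto e^{inT}XU_+-e^{-inT}U_-X$ has an inverse of norm $O(n^{2D})$. The graph of $X$ is invariant under $\mathsf M$ when

$$
X\mathsf M_{11}-\mathsf M_{22}X=\mathsf M_{21}-X\mathsf M_{12}X .
$$

By (26), the contraction principle gives a solution $X=O(1/n)$. The same holds with the blocks interchanged. Thus $\mathcal S=\mathcal S_+\oplus\mathcal S_-$, with invariant summands on which, at $\eta=0$,

$$
\partial_\eta\Psi=\pm in\Psi+O(\|\Psi\|).\tag{28}
$$

The restrictions of $\mathsf M$ to $\mathcal S_\pm$ differ from the blocks in (26) by $O(n^{-2D-1})$, so their spectra are disjoint. The projectors $\Pi_\pm$ are then polynomials in $\mathsf M$. In particular they preserve $\mathcal C$ and $\mathcal G$.

**Sign of the norm.** Let $\delta q$ and $\delta p$ be the canonical perturbations of $(g_{ij},A_i,\Phi)$ and their momenta. The symplectic form defines the Hermitian form

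$$
\mathcal N(\Psi)=\operatorname{Im}\int\overline{\delta q}\cdot\delta p ,
$$

which is conserved and gauge invariant on $\mathcal C$ [17]. We show that it is positive definite on $\Pi_+\mathcal C/\Pi_+\mathcal G$.

The residual gauge parameters $\Xi=(\xi_\mu,\Lambda^a)$ obey wave equations of the type (25), and their initial data are free. Choose $\partial_\eta\Xi=in\Xi$ at $\eta=0$. The corresponding gauge mode satisfies $\partial_\eta\Psi_\Xi-in\Psi_\Xi=O(n\|\Xi\|)$. Hence $\Pi_+\Psi_\Xi=\Psi_\Xi+O(\|\Xi\|)$. Up to $O(\|\Xi\|)$, its time components are

$$
\gamma_{00}=2in\xi_0,\qquad \gamma_{0i}=in\xi_i+\nabla_i\xi_0,\qquad \alpha_0=in\Lambda .
$$

This triangular system is invertible for large $n$. So every class in $\Pi_+\mathcal C/\Pi_+\mathcal G$ has a representative with $\gamma_{0\mu}=\alpha_0=0$ at $\eta=0$.

For this representative (28) gives $\partial_\eta\gamma_{00}=O(\|\Psi\|)$. The time component of the de Donder condition then gives $\partial_\eta\gamma_{ii}=O(\|\Psi\|)$. Up to terms $O(\|\Psi\|)$, the momenta are positive multiples of

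$$
\partial_\eta(\gamma_{ij}-\delta_{ij}\gamma_{kk}),\qquad \partial_\eta\alpha_i,\qquad \partial_\eta\delta\Phi .
$$

The trace term is negligible, and (28) yields

$$
\mathcal N(\Psi)\ge(cn-C)\|\Psi\|^2 .
$$

The same argument makes $\mathcal N$ negative definite on $\Pi_-\mathcal C/\Pi_-\mathcal G$. Thus $\mathsf M$ preserves a definite form on each of the two summands of $\mathcal C/\mathcal G$, and its powers are bounded. A sector with large $n$ is stable for all $f$ outside the set (27).

We can now combine the estimates. Given a tolerance, first choose the neighborhoods in Section IV A small enough. There are at most five sectors for each $n$, so we can next choose $n_1$ such that the sets (27) with $n>n_1$ have small total measure, uniformly in $\zeta$. Finally, Section IV B handles the finitely many sectors with $n\le n_1$ once $|\zeta|$ is small. This proves our second result.

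> **Cyclic universes.** Fix a compact interval of values $\beta>\beta_*$, and define $\zeta$ by (22). For small $\zeta\ne0$ of either sign, and for all $\beta$ in the interval outside a set whose measure tends to zero with $\zeta$, the theory (1) has a time-periodic, geodesically complete, closed FRW solution that is linearly stable against all perturbations. Its radius oscillates with relative amplitude of order $|\zeta|^{1/2}$.

The retained sets are Borel in $(\beta,\zeta)$. By Fubini's theorem, stable cyclic universes therefore exist for a set of couplings $(M_H/M_W,\,Gv^2)$ of positive area.

## V. Remarks and outlook

The solutions require a heavy Higgs boson and a vacuum value $v$ near the Planck scale, so they do not describe the observed electroweak sector. They can nevertheless be weakly curved. The static radius is $a^2=8\pi G\,u^2\kappa/e^2$, which is large in Planck units when $e\ll1$ at fixed $\beta$.

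Our stability statements are linear and hold harmonic by harmonic. They do not address nonlinear energy transfer between modes or quantum tunneling. The cycles constructed here have small amplitude. It remains open whether the EYMH system has fully stable cycles with a large expansion ratio, like those argued for in the fluid models of [3], and whether it has the infinite chaotic sequences of cycles suggested in [7].
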